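\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CDO}{\mathsf{CDyer}}
\newcommand{\DO}{\mathsf{Dyer}}
\newcommand{\CTam}{\mathsf{CTam}}
\newcommand{\ATam}{\mathsf{ATam}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{The Affine Tamari Lattice via Bracket Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

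\begin{abstract}
Barkley and Defant showed that the cyclic Tamari lattice is a sublattice and a quotient of the cyclic Dyer lattice, that the affine Tamari lattice is a quotient of the Dyer lattice, and that both are self-dual semidistributive lattices, counted by the Catalan numbers of types $B_n$ and $D_n$. They went on to show that the maximal green sequences of the completed path algebra of the oriented $n$-cycle have exactly the lengths $2n-1,\ldots,\binom{n+1}{2}$. We give short, self-contained proofs of these results using periodic bracket vectors. The quotient theorems and self-duality follow from a Galois connection and one formula for the mirror image of an order. The lengths arise because a maximal chain consists of $n$ steps of one kind and further steps that form the edges of a connected simple graph on $n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

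The \emph{Tamari lattice} \cite{Tamari} orders the ways of bracketing a product. Huang and Tamari \cite{HT} found a short proof of its lattice property by encoding its elements as \emph{bracket vectors}, which are compared coordinatewise. Its elements can also be encoded as $312$-avoiding permutations, and this makes it both a sublattice and a quotient of the weak order on the symmetric group \cite{BW,Reading}.

Barkley and Defant \cite{BD} extended this picture to affine type. They replaced the weak order by two infinite lattices of translation-invariant total orders, $\CDO$ and $\DO$ \cite{Barkley,BS1,BS2}, whose $312$-avoiding elements form the \emph{cyclic Tamari lattice} $\CTam$ and the \emph{affine Tamari lattice} $\ATam$. Their central result is spread over several statements, and we reprove all of them for every $n\geq 2$.
\begin{itemize}
\item $\CTam$ is a sublattice and a quotient of $\CDO$, while $\ATam$ is a quotient of both $\CTam$ and $\DO$ (Theorems~\ref{thm:cyclic} and~\ref{thm:affine}).
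\item Both lattices are self-dual and semidistributive, and their sizes are $\binom{2n}{n}$ and $\frac{3n-2}{n}\binom{2n-2}{n-1}$ (the same theorems and Theorems~\ref{thm:sd} and~\ref{thm:count}).
\item They are lattices of torsion classes for algebras of the oriented $n$-cycle. The lengths of their maximal chains, which are maximal green sequences, fill the integer intervals $[2n-1,\binom{n+1}{2}]$ and $[2n-2,\binom{n+1}{2}-1]$ (Theorems~\ref{thm:tors} and~\ref{thm:green}).
\end{itemize}
We do not revisit their further results on arc diagrams, factorizations, triangulations, or rowmotion.

The proofs in \cite{BD} build a theory of infinite binary trees, with an insertion procedure and translation-invariant linear extensions. Semidistributivity and the enumeration rely on theorems of Barkley \cite{Barkley}, and the description by torsion classes relies on the Fundamental Theorem of Finite Semidistributive Lattices. For maximal green sequences, Barkley and Defant compute the maximum length, which Apruzzese and Igusa \cite{AI} had found in the affine case. They take the minimum length from Garver, McConville, and Serhiyenko \cite{GMS} and the absence of gaps from Garver and McConville \cite{GM}. None of this is needed below. Our only outside inputs are two textbook facts about modules, both stated in Section~\ref{sec:quivers}.

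We work with periodic bracket vectors, and we claim no novelty for this model. The closest earlier work is that of Sack \cite{Sack}, whose \emph{ornamentations} already appear in \cite[Section~8]{BD}. Our bracket functions are the translation-invariant elements of his bi-infinite Tamari lattice. Sack relates ornamentations to $312$-avoiding total orders, studies ornamentations invariant under group actions, and uses a centrally symmetric model to give a more direct proof of the maximum chain length in $\CTam$. The two main shortcuts in this article are Lemma~\ref{lem:mirror}, which replaces the theory of trees, and Lemma~\ref{lem:graph}, which gives both bounds on chain lengths at once.

Section~\ref{sec:prelim} contains a lemma on Galois connections and the definitions of the four posets. Section~\ref{sec:brackets} introduces bracket functions and establishes the lattice-theoretic and enumerative statements. Section~\ref{sec:quivers} reads off the torsion classes, working directly with the completed path algebra. Section~\ref{sec:green} finds the lengths of maximal chains, and Section~\ref{sec:future} comments on counting these chains.

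\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}

A map of posets \dfn{preserves meets} if it preserves the meet of every subset that has one, and likewise for joins. A \dfn{quotient map} is a surjection that preserves both. The image of a complete lattice under a quotient map is a complete lattice, called a \dfn{quotient}. A lattice is \dfn{semidistributive} if it satisfies the implication
\begin{equation}\label{eq:sd}
x\wedge y=x\wedge z\quad\Longrightarrow\quad x\wedge(y\vee z)=x\wedge y
\end{equation}
and its dual.

Maps of posets $\iota\colon Q\to P$ and $\pi\colon P\to Q$ form a \dfn{Galois connection} $(\iota,\pi)$ if
\[\iota(q)\leq x\iff q\leq\pi(x)\qquad\text{for all }q\in Q\text{ and }x\in P.\]
The first part of the next lemma is standard.

\begin{lemma}\label{lem:galois}
Let $(\iota,\pi)$ be a Galois connection.
\begin{enumerate}
\item[(a)] The map $\pi$ preserves meets, and $\iota$ preserves joins.
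\item[(b)] Suppose that $\pi$ is surjective and that $P$ has an order-reversing involution $x\mapsto x^*$ such that $\pi(x)\leq\pi(y)$ implies $\pi(y^*)\leq\pi(x^*)$. Then $\pi(x)^*:=\pi(x^*)$ defines an order-reversing involution of $Q$, and $\pi$ is a quotient map.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q\leq\pi(\bigwedge X)$ if and only if $\iota(q)$ is a lower bound of $X$, that is, if and only if $q$ is a lower bound of $\pi(X)$. This and the dual argument prove (a). In (b), the hypothesis says that $*$ is well defined and order-reversing on $Q$, and it is clearly an involution. The two involutions exchange meets with joins and commute with $\pi$. Since $\pi$ preserves meets, it therefore preserves joins.
\end{proof}

\subsection{TITOs}

Fix $n\geq 2$. By a \dfn{class} of integers we mean a residue class modulo $n$. We set $\min\emptyset=\infty$.

A \dfn{translation-invariant total order} (TITO) is a total order $\prec$ on $\ZZ$ in which $a\prec b$ is equivalent to $a+n\prec b+n$. Its set of \dfn{inversions} is $\Inv(\prec)=\{(a,b)\mid a<b,\ b\prec a\}$. The poset $\CDO$ consists of all TITOs, ordered by inclusion of inversion sets.

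A TITO lists each class in increasing or decreasing order. A class is \dfn{convex} if no integer outside it lies between two of its members in the TITO. A TITO is \dfn{real} if no class is both decreasing and convex; in the language of \cite{BD}, it has no waning block of size $1$. The real TITOs form the subposet $\DO$. Both $\CDO$ and $\DO$ are complete lattices \cite{Barkley,BS1}, although our arguments do not use this.

\begin{definition}[\cite{BD}]
A TITO is \dfn{$312$-avoiding} if there are no integers $a<b<c$ with $c\prec a\prec b$. The $312$-avoiding elements of $\CDO$ form the subposet $\CTam$, and those of $\DO$ form the subposet $\ATam$.
\end{definition}

The \dfn{mirror image} of a TITO $\prec$ is the TITO $\prec^*$ in which $a\prec^*b$ means $-a\prec-b$. For $a<b$, the pair $(a,b)$ is an inversion of $\prec^*$ exactly when $(-b,-a)$ is not an inversion of $\prec$. Thus $*$ is an order-reversing involution of $\CDO$; it is the map $\Psi_\updownarrow$ of \cite{BD}.

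\section{Bracket Functions}\label{sec:brackets}

\subsection{The Cyclic Tamari Lattice via Bracket Functions}

\begin{definition}
A \dfn{bracket function} is a map $r\colon\ZZ\to\ZZ\cup\{\infty\}$ such that, for all $a,b\in\ZZ$, we have $r(a)>a$, $r(a+n)=r(a)+n$, and
\begin{equation}\label{eq:nest}
a\leq b<r(a)\quad\Longrightarrow\quad r(b)\leq r(a).
\end{equation}
Let $\cB$ be the set of bracket functions, ordered pointwise.
\end{definition}

Taking $b=a+n$ in \eqref{eq:nest} shows that
\begin{equation}\label{eq:gap}
r(a)\leq a+n\quad\text{or}\quad r(a)=\infty.
\end{equation}
Hence $\cB$ is finite. It is closed under pointwise minimum and has the constant function $\infty$ as its top element, so it is a lattice. Its bottom element is $a\mapsto a+1$.

Given a TITO $\prec$, put
\[r_\prec(a)=\min\{b>a\mid a\prec b\}.\]
This is a bracket function: if $a\leq b<r_\prec(a)<\infty$, then $b\preceq a\prec r_\prec(a)$, so $r_\prec(b)\leq r_\prec(a)$.

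Given $r\in\cB$, let $\prec_r$ be the TITO that sorts the integers by increasing value of $r$ and lists integers with the same value in decreasing order. For $a<b$, we have $b\prec_r a$ if and only if $r(b)\leq r(a)$. By \eqref{eq:nest} and the inequality $b<r(b)$, this says that
\begin{equation}\label{eq:inv}
\Inv(\prec_r)=\{(a,b)\mid a<b<r(a)\}.
\end{equation}
Comparing \eqref{eq:inv} with the definition of $r_\prec$, we get
\begin{equation}\label{eq:adjoint}
r_{\prec_r}=r\qquad\text{and}\qquad {\prec_r}\leq{\prec}\iff r\leq r_\prec.
\end{equation}

\begin{lemma}\label{lem:mirror}
For every TITO $\prec$ and every integer $a$, we have
\[r_{\prec^*}(a)=\min\{b>a\mid r_\prec(-b)>-a\}.\]
\end{lemma}

\begin{proof}
The left side is the least $b>a$ with $-a\prec-b$. Every $b>a$ with $r_\prec(-b)>-a$ has this property. Conversely, if $b$ is the least one with this property, then $x\preceq-a\prec-b$ whenever $-b<x\leq-a$, so $r_\prec(-b)>-a$.
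\end{proof}

\begin{theorem}\label{thm:cyclic}
The map $r\mapsto{\prec_r}$ is an isomorphism from $\cB$ to $\CTam$. The poset $\CTam$ is a finite self-dual lattice, and it is both a complete sublattice and a quotient of $\CDO$.
\end{theorem}

\begin{proof}
A TITO $\prec$ avoids $312$ exactly when, for each $a$, the set $\{b>a\mid b\prec a\}$ is an initial segment of $\{a+1,a+2,\ldots\}$. By \eqref{eq:inv}, every $\prec_r$ has this property, and every $\prec$ with this property equals $\prec_r$ for $r=r_\prec$. By \eqref{eq:inv} again, the resulting bijection is an isomorphism.

By \eqref{eq:adjoint}, the maps $r\mapsto{\prec_r}$ and ${\prec}\mapsto r_\prec$ form a Galois connection, and the second is surjective. Lemma~\ref{lem:mirror} expresses $r_{\prec^*}$ as an order-reversing function of $r_\prec$. So Lemma~\ref{lem:galois} shows that $\cB$ is self-dual, that ${\prec}\mapsto r_\prec$ is a quotient map, and that the embedding $\cB\to\CDO$ preserves joins. The embedding also preserves meets, because \eqref{eq:inv} turns pointwise minima into intersections of inversion sets.
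\end{proof}

The involution that this proof induces on $\cB$ is
\begin{equation}\label{eq:star}
r^*(a)=\min\{b>a\mid r(-b)>-a\}.
\end{equation}

\begin{example}
We write $r$ as the tuple $(r(0),\ldots,r(n-1))$. If $n=4$ and $r=(\infty,3,3,4)$, then $r^*=(4,4,3,4)$, and $\prec_r$ is the order
\[\cdots\prec2\prec1\prec3\prec6\prec5\prec7\prec\cdots\quad\cdots\prec4\prec0\prec-4\prec\cdots.\]
\end{example}

\subsection{The Affine Tamari Lattice via Bracket Functions}

Let $k(r)$ be the number of classes on which $r$ is infinite. By \eqref{eq:gap} and \eqref{eq:inv}, these are the decreasing classes of $\prec_r$. Their union is listed last in $\prec_r$, in decreasing order, so such a class is convex exactly when it is the only one. Therefore $r\mapsto{\prec_r}$ identifies $\ATam$ with
\[\cA=\{r\in\cB\mid k(r)\neq1\}.\]

The \dfn{truncation} of $r\in\cB$ is the function $\overline r(a)=\min\{r(a),a+n\}$. If $k(r)=1$, then $\overline r$ is a bracket function. Indeed, \eqref{eq:nest} needs checking only when $r(a)=\infty$ and $a<b<a+n$. In that case $r(b)<\infty=r(a+n)$, so \eqref{eq:nest} for $r$ forces $r(b)\leq a+n$. We may thus define $p\colon\cB\to\cA$ by
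\[p(r)=\begin{cases}\overline r&\text{if }k(r)=1;\\ r&\text{otherwise.}\end{cases}\]
This is the counterpart of the spine-flipping map of \cite{BD}. Note that $p(r)$ and $r$ have the same truncation.

\begin{lemma}\label{lem:trunc}
For $q\in\cA$ and $r,s\in\cB$, we have
\[q\leq r\iff\overline q\leq\overline r\iff q\leq p(r),\qquad\text{and}\qquad p(r)\leq p(s)\iff\overline r\leq\overline s.\]
\end{lemma}

\begin{proof}
Since $p$ does not change truncations, it suffices to prove the first equivalence. One direction is clear. For the other, suppose $\overline q\leq\overline r$ but $q(a)>r(a)$. Then $q(a)=\infty$ and $r(a)=a+n$. As $k(q)\neq1$, there is some $b$ with $a<b<a+n$ and $q(b)=\infty$. Now $r(b)\geq\overline q(b)=b+n>r(a)$, contradicting \eqref{eq:nest}.
\end{proof}

The next lemma is known \cite{Barkley}; we prove it for completeness.

\begin{lemma}\label{lem:real}
The inclusion $\DO\to\CDO$ preserves joins.
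\end{lemma}

\begin{proof}
Given a TITO $\prec$, reverse each of its convex decreasing classes to obtain a real TITO ${\prec^\circ}\leq{\prec}$. By Lemma~\ref{lem:galois}(a), it suffices to show that every real ${\prec'}\leq{\prec}$ satisfies ${\prec'}\leq{\prec^\circ}$. If this fails, then one of the reversed classes $C$ is decreasing in $\prec'$. Since $\prec'$ is real, we have $c\prec'x\prec'a$ for some $a,c\in C$ and $x\notin C$. After increasing $c$ and decreasing $a$ within $C$, we may assume $a<x<c$. Then $(a,x)$ and $(x,c)$ are inversions of $\prec'$, hence of $\prec$. So $c\prec x\prec a$, contradicting the convexity of $C$ in $\prec$.
\end{proof}

\begin{theorem}\label{thm:affine}
The poset $\ATam$ is a finite self-dual lattice, and it is a quotient of both $\CTam$ and $\DO$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trunc}, the inclusion $\cA\to\cB$ and the surjection $p$ form a Galois connection. To compute $\overline{r^*}(a)$ from \eqref{eq:star}, we need only test integers $b<a+n$. For these, $r(-b)>-a$ is equivalent to $\overline r(-b)>-a$. Thus $\overline r\leq\overline s$ implies $\overline{s^*}\leq\overline{r^*}$. By Lemma~\ref{lem:trunc}, this is the hypothesis of Lemma~\ref{lem:galois}(b). Hence $p$ is a quotient map, and $\cA$ is a self-dual lattice.

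Now consider the map $\DO\to\cA$ given by ${\prec}\mapsto p(r_\prec)$. It preserves joins because it is the composite $\DO\to\CDO\to\cB\to\cA$. For $q\in\cA$, it sends $\prec_q$ to $q$, and ${\prec_q}\leq{\prec}$ is equivalent to $q\leq p(r_\prec)$ by \eqref{eq:adjoint} and Lemma~\ref{lem:trunc}. So it is surjective and, by Lemma~\ref{lem:galois}(a), preserves meets.
\end{proof}

\subsection{Semidistributivity and Enumeration}

\begin{theorem}\label{thm:sd}
The lattices $\CTam$ and $\ATam$ are semidistributive.
\end{theorem}

\begin{proof}
Suppose $r\wedge s=r\wedge t=m$ in $\cB$. On the set $S=\{a\mid m(a)<r(a)\}$, both $s$ and $t$ agree with $m$. Put
\[u(x)=\min\{m(a)\mid a\in S,\ a\leq x<m(a)\}.\]
If $a$ attains this minimum and $x\leq y<u(x)$, then $a\leq y<m(a)$, so $u(y)\leq u(x)$. Thus $u\in\cB$. Applying \eqref{eq:nest} to $s$ and $t$ gives $s,t\leq u$. Since $u\leq m$ on $S$ and $r=m$ off $S$, we obtain $m\leq r\wedge(s\vee t)\leq r\wedge u\leq m$. This proves \eqref{eq:sd} in $\cB$, and self-duality gives the dual law.

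The inclusion $\cA\to\cB$ preserves joins by Lemma~\ref{lem:galois}(a). So if $r\vee s=r\vee t$ in $\cA$, then $r\vee(s\wedge t)=r\vee s$ in $\cB$, and applying $p$ gives the same identity in $\cA$. Self-duality again supplies the other law.
\end{proof}

The following count is a periodic version of the usual matching of parentheses. Adachi \cite{Adachi} used similar integer sequences to count $\tau$-tilting modules over Nakayama algebras.

\begin{theorem}\label{thm:count}
We have $|\CTam|=\binom{2n}{n}$ and $|\ATam|=\frac{3n-2}{n}\binom{2n-2}{n-1}$.
\end{theorem}

\begin{proof}
For $r\in\cB$, the sequence $d_b=|r^{-1}(b)|$ is $n$-periodic, and $d_1+\cdots+d_n=n-k(r)$. We claim that each $n$-periodic sequence $d$ of nonnegative integers with $d_1+\cdots+d_n\leq n$ comes from exactly one $r$.

At each integer $b$, write $d_b$ closing brackets followed by one opening bracket, and match the brackets of this bi-infinite word in the usual way. Every closing bracket is matched. Otherwise, the $n$ opening brackets between an unmatched closing bracket and its translate by $n$ would all be matched within that stretch, so a period would contain more than $n$ closing brackets. Let $r(a)$ be the position of the partner of the opening bracket at $a$, or $\infty$ if it has none. Then $r\in\cB$, and $|r^{-1}(b)|=d_b$.

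Conversely, given any $r\in\cB$ with these fiber sizes, pair the opening brackets at $r^{-1}(b)$ with the closing brackets at $b$ in nested fashion. This uses all closing brackets. By \eqref{eq:nest}, no two pairs cross, and no pair encloses an unpaired bracket. So this is the usual matching, and the claim follows.

There are $\binom{2n}{n}$ sequences $d$, and $\binom{2n-2}{n-1}$ of them have $d_1+\cdots+d_n=n-1$. Hence $|\cB|=\binom{2n}{n}$ and $|\cA|=\binom{2n}{n}-\binom{2n-2}{n-1}=\frac{3n-2}{n}\binom{2n-2}{n-1}$.
\end{proof}

\section{Quiver Representations}\label{sec:quivers}

Let $\Lambda$ be the completed path algebra, over any field, of the quiver with arrows $i\to i+1$ for $i\in\ZZ/n\ZZ$. Let $J$ be the ideal generated by the arrows. In \cite{BD}, the quotients $\Lambda/J^n$ and $\Lambda/J^{n-1}$ are called the \dfn{cyclic Tamari algebra} and the \dfn{affine Tamari algebra}. All modules are finite-dimensional. A \dfn{torsion class} for an algebra $R$ is a nonempty family of modules that is closed under isomorphisms, quotients, and extensions. These form a poset $\Tors(R)$ under inclusion.

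We use two standard facts (see \cite[Chapters~V and~VI]{ASS}).
\begin{itemize}
\item The torsion classes are exactly the families ${}^\perp\cX=\{M\mid\operatorname{Hom}(M,X)=0\text{ for all }X\in\cX\}$, where $\cX$ is a family of modules.
\item Every $\Lambda$-module is a direct sum of indecomposable modules $M_{a,b}$ with $a<b$, where $(a,b)$ is taken up to simultaneous translation by multiples of $n$. The module $M_{a,b}$ has a basis $e_a,\ldots,e_{b-1}$ with $e_i$ at vertex $i$, and the arrows act by $e_i\mapsto e_{i+1}$, where $e_b=0$. Its nonzero quotients are the $M_{a,c}$ with $a<c\leq b$, and its nonzero submodules are the $M_{c,b}$ with $a\leq c<b$.
\end{itemize}

For $r\in\cB$, let $\cT_r$ consist of the direct sums of modules $M_{a,b}$ with $b<r(a)$. The torsion classes for $\Lambda$ were classified in other terms by Baur, Buan, and Marsh \cite{BBM}.

\begin{theorem}\label{thm:tors}
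We have $\Tors(\Lambda/I)\cong\CTam$ for every ideal $I\subseteq J^n$, including $I=0$. Moreover, $\Tors(\Lambda/J^{n-1})\cong\ATam$.
\end{theorem}

\begin{proof}
By considering its image, we see that a nonzero map $M_{a,b}\to M_{x,y}$ exists if and only if $x\leq a<y\leq b$ for some translate of $(x,y)$. Given $r\in\cB$, let $\cX=\{M_{x,r(x)}\mid r(x)<\infty\}$. Then $M_{a,b}\notin{}^\perp\cX$ if and only if $x\leq a<r(x)\leq b$ for some $x$. By \eqref{eq:nest}, this is equivalent to $r(a)\leq b$. So $\cT_r={}^\perp\cX$ is a torsion class.

Conversely, given $\cT\in\Tors(\Lambda)$, put $r(a)=\min\{b>a\mid M_{a,b}\notin\cT\}$. By closure under quotients, $M_{a,b}\in\cT$ if and only if $b<r(a)$. If $a<b<r(a)<r(b)$, then the exact sequence
\[0\to M_{b,r(a)}\to M_{a,r(a)}\to M_{a,b}\to0\]
violates closure under extensions. Hence $r\in\cB$ and $\cT=\cT_r$.

For any ideal $I$, the torsion classes for $\Lambda/I$ are therefore the intersections $\cT_r\cap\fmod(\Lambda/I)$. Indeed, these are torsion classes, and each ${}^\perp\cX$ in $\fmod(\Lambda/I)$ is the restriction of ${}^\perp\cX$ in $\fmod\Lambda$. If $I\subseteq J^n$, then every $M_{a,b}$ with $b\leq a+n$ is a $\Lambda/I$-module. By \eqref{eq:gap}, the intersection for $r$ is then contained in that for $s$ exactly when $r\leq s$. If $I=J^{n-1}$, then $M_{a,b}$ lies in the intersection exactly when $b<\overline r(a)$, so Lemma~\ref{lem:trunc} identifies the poset of intersections with $\cA$.
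\end{proof}

\section{Maximal Green Sequences}\label{sec:green}

A \dfn{maximal green sequence} for $R$ is a finite maximal chain in $\Tors(R)$, and its \dfn{length} is its number of cover relations. We begin by describing the covers in $\cB$.

Let $r\in\cB$, let $b$ be an integer in the image of $r$, and let $a=\min r^{-1}(b)$. The \dfn{rotation} of $r$ at $(a,b)$ is the function $s$ that agrees with $r$ outside the class of $a$ and is determined on that class by $s(x+n)=s(x)+n$ and
\[s(a)=\begin{cases}r(b)&\text{if }r(b)\leq a+n;\\ \infty&\text{otherwise.}\end{cases}\]
We call the rotation \dfn{finite} in the first case and \dfn{infinite} in the second.

\begin{lemma}\label{lem:covers}
The elements covering $r$ in $\cB$ are the rotations of $r$.
\end{lemma}

\begin{proof}
Let $s$ be the rotation at $(a,b)$. To check \eqref{eq:nest}, suppose $x<y<s(x)<\infty$. Then $y<x+n$, so at most one of $x,y$ is in the class of $a$. If neither is, there is nothing to prove, so we may assume that one of them equals $a$. If $x=a$, then $y$ lies in $[a,r(a))$ or $[b,r(b))$, so $s(y)=r(y)\leq r(b)=s(x)$. If $y=a$, then $r(x)\geq r(a)=b$, and the minimality of $a$ gives $r(x)>b$. Hence $r(b)\leq r(x)<a+n$, and $s(y)=r(b)\leq s(x)$. Thus $s\in\cB$.

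If $t\in\cB$ satisfies $t\geq r$ and $t(a)>b$, then $t(a)\geq t(b)\geq r(b)$, so $t\geq s$ by \eqref{eq:gap}. In particular, $s$ covers $r$. Finally, given any $t>r$, choose $x$ with $t(x)>r(x)$, and put $b=r(x)$ and $a=\min r^{-1}(b)$. Then $a\leq x<b\leq t(a)$, so $t(a)\geq t(x)>b$. Hence $t$ lies weakly above the rotation at $(a,b)$.
\end{proof}

A maximal chain in $\cB$ has exactly $n$ infinite rotations, one for each class. If $r\lessdot s$ is the first of them, then $k(s)=1$ and $r\leq\overline s<s$. Since $\overline s\in\cB$, it follows that
\begin{equation}\label{eq:first}
r=\overline s=p(s).
\end{equation}
The \dfn{graph} of the chain is the undirected multigraph on $\ZZ/n\ZZ$ that has one edge joining the classes of $a$ and $b$ for each finite rotation at $(a,b)$ in the chain. The length of the chain is $n$ plus the number of edges.

\begin{lemma}\label{lem:graph}
The graph of a maximal chain in $\cB$ is simple and connected.
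\end{lemma}

\begin{proof}
A finite rotation at $(a,b)$ has $a<b<r(b)\leq a+n$, so there are no loops. Now fix $a<b<a+n$. An edge joining the classes of $a$ and $b$ comes from a finite rotation at $(a,b)$ or at $(b,a+n)$. In either case, the condition
\[r(a)\leq b\quad\text{and}\quad r(b)\leq a+n\]
holds just before the rotation and fails just after it. Values only increase along the chain, so this happens at most once. Thus the graph is simple.

For each $r$ in the chain and each $a$ with $r(a)<\infty$, the classes of the integers in $[a,r(a))$ lie in one component of the graph. This follows by induction along the chain, since a finite rotation merges $[a,b)$ with $[b,r(b))$ and contributes an edge from $a$ to $b$. By \eqref{eq:first}, the chain contains some $r$ with $r(a)=a+n$ for some $a$. So the graph is connected.
\end{proof}

\begin{theorem}\label{thm:green}
The lengths of the maximal chains in $\CTam$ are exactly the integers from $2n-1$ to $\binom{n+1}{2}$. These are also the lengths of the maximal green sequences for $\Lambda$ and for every $\Lambda/I$ with $I\subseteq J^n$. For $\ATam$ and $\Lambda/J^{n-1}$, the lengths are exactly the integers from $2n-2$ to $\binom{n+1}{2}-1$.
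\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tors}, it suffices to treat $\cB$ and $\cA$. A connected simple graph on $n$ vertices has $e$ edges for some $n-1\leq e\leq\binom n2$. By Lemma~\ref{lem:graph}, every maximal chain in $\cB$ has length $n+e$ for such an $e$.

We now realize each such $e$. Starting from the bottom element, raise $r(0)$ to $n$ in steps of $1$, then raise $r(1)$ to $n$ in steps of $1$, and so on, always extending periodically. Each function on the way satisfies \eqref{eq:nest}, so this is a sequence of $\binom n2$ covers. Stop after $e$ of them. Since $e\geq n-1$, we have $r(0)=n$, and we can perform the infinite rotation at $(0,n)$. From then on, as long as $k(r)<n$, there is an integer $b$ with $r(b-1)<\infty=r(b)$. By \eqref{eq:nest}, $r(b-1)=b$, so $b$ determines another infinite rotation. We reach the top after $e+n$ covers in total.

It remains to pass to $\cA$. Let $r\lessdot s$ be a cover in a maximal chain of $\cB$. If $q\in\cA$ and $p(r)\leq q\leq p(s)$, then $r\leq r\vee q\leq s$ and $p(r\vee q)=q$, so $q$ is $p(r)$ or $p(s)$. Thus $p$ either collapses $r\lessdot s$ or sends it to a cover. By Lemma~\ref{lem:trunc}, it collapses the cover exactly when $\overline r=\overline s$, that is, when some value $r(a)=a+n$ is raised to $\infty$. Such a value forces $k(r)=0$ by \eqref{eq:nest}. Together with \eqref{eq:first}, this shows that $p$ collapses the first infinite rotation and no other cover of the chain.

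Hence $p$ maps a maximal chain of length $\ell$ in $\cB$ onto a maximal chain of length $\ell-1$ in $\cA$. Every maximal chain in $\cA$ arises in this way, because it extends to a maximal chain in $\cB$ and is fixed by $p$.
\end{proof}

\begin{example}
For $n=3$ and $e=3$, the construction gives the chain
\[(1,2,3)\lessdot(2,2,3)\lessdot(3,2,3)\lessdot(3,3,3)\lessdot(\infty,3,3)\lessdot(\infty,\infty,3)\lessdot(\infty,\infty,\infty).\]
Its finite rotations are at $(0,1)$, $(0,2)$, and $(1,2)$, so its graph is a triangle.
\end{example}

\section{Future Work}\label{sec:future}

Which connected graphs occur in Lemma~\ref{lem:graph}, and how many chains give each one? An answer would count maximal green sequences by length.

Barkley and Defant \cite[Section~10.3]{BD} suggest that $\ATam$ has $n!$ shortest maximal chains, but this count needs adjusting. Starting from the bottom of $\cB$, there are $n(n-1)\cdots2=n!$ ways to perform $n-1$ finite rotations that each merge two neighboring maximal intervals $[a,r(a))$. Each extends to a shortest maximal chain, as in the proof of Theorem~\ref{thm:green}. The extension need not be unique. For $n=4$, the mergers can end at $(4,2,4,4)$, and two infinite rotations then lead to $(\infty,2,\infty,4)$. The last two rotations can be made in either order, and the resulting chains remain distinct in $\cA$. So for $n=4$ there are more than $4!$ shortest maximal chains.

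\end{document}
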